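\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}

\title{The Depth of the Core Chase\\[1ex]
\large $k$-Boundedness of Existential Rules Is Undecidable Beyond One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of existential rules is \emph{$k$-bounded} for a chase variant if that variant stops within $k$ breadth-first steps on every input. Delivorias, Lecl\`ere, Mugnier, and Ulliana proved this property decidable for the oblivious, semi-oblivious, and restricted chase, and left the case of the \emph{core chase} open. We settle it for every $k$: the problem is decidable for $k\le 1$ and $\Pi^0_1$-complete for each $k\ge 2$. Hardness holds even for non-recursive rule sets over binary signatures whose Skolem chase is complete after $k+1$ steps. For $k\ge3$, it extends to the equivalent chase. Moreover, if $k$ is the optimal bound of a non-recursive rule set, no algorithm is guaranteed to find a valid bound of size $o(k^2)$. For frontier-guarded rules, in contrast, $k$-boundedness of the core chase is decidable for all $k$.
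\end{abstract}

\noindent\textbf{Keywords:} existential rules, TGDs, core chase, equivalent chase, boundedness, undecidability

\section{Introduction}

Much of the reasoning done with \emph{existential rules}\footnote{In database theory, these are known as \emph{tuple-generating dependencies} (TGDs).} relies on the \emph{chase}, which adds the consequences of the rules to a database until all rules hold. Variants of the chase differ in how much redundancy they remove along the way. The most thorough one is the \emph{core chase}, which terminates exactly when a finite universal model exists~\cite{DNR08}.

A rule set is \emph{bounded} for a chase variant if the number of breadth-first steps has a bound that is independent of the data. A bound for the core chase is particularly informative, since it also limits the number of breadth-first steps needed to rewrite any conjunctive query~\cite{LMU16}. Its relationship to termination and first-order rewritability is studied in~\cite{OMCR22}. Boundedness is undecidable already for datalog~\cite{HKMV95}, and chase termination can remain undecidable within classes that have decidable query entailment~\cite{LM26}.

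Delivorias, Lecl\`ere, Mugnier, and Ulliana~\cite{DLMU18,DLMU21} therefore considered \emph{$k$-boundedness}, where the bound $k$ is given and only has to be verified. They proved this problem decidable, for arbitrary rules, in the case of the oblivious, the semi-oblivious, and the restricted chase. Bourhis et al.~\cite{BLMTUG19} investigated the first two variants further. For the core chase, and for its close relative the \emph{equivalent chase}~\cite{Roc16}, decidability was left open in~\cite{DLMU18,DLMU21}.

The known decision procedures shrink a database that needs more than $k$ steps to a subset of bounded size that still does. To see what goes wrong for the core chase, consider the rules
\begin{gather*}
\pr V(x)\to\exists y\,\big(\pr A(y,x)\wedge\pr{Red}(y)\big),\qquad
\pr V(x)\to\exists y\,\big(\pr A(y,x)\wedge\pr{Blue}(y)\big),\\
\pr A(y,x)\to\pr{Red}(y)\wedge\pr{Blue}(y),\\
\pr E(x,x')\wedge\pr A(y,x)\wedge\pr A(y',x')\wedge\pr{Red}(y)\wedge\pr{Blue}(y')\to\pr L(y,y')\wedge\pr L(y',y),
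\end{gather*}
and let the database be an undirected graph $(\pr V,\pr E)$. The first step creates a red and a blue null for each vertex. The second step gives every null both colors, but the $\pr L$-atoms added in that same step still depend on the original colors. Only the third step links all nulls of adjacent vertices. Thus, two steps suffice exactly when the graph is bipartite. An odd cycle needs three steps, although none of its proper subgraphs does.

The example suggests a way of making the core chase search for a homomorphism: create all possible guesses, test them, and erase them in the same step. Two difficulties remain. We need a search problem whose solvability on \emph{all} databases is undecidable, and we have to cope with databases that already contain atoms over our auxiliary predicates. We resolve both and obtain the following results.

\begin{itemize}
\item We show that $k$-boundedness for the core chase is decidable if $k\le1$, and for every $k$ if the rules are frontier-guarded (Theorem~\ref{thm:dec}).
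\item We answer the open question negatively: for each $k\ge2$, the problem is $\Pi^0_1$-complete, even for non-recursive rule sets over binary signatures (Theorem~\ref{thm:core}).
\item We prove the same for the equivalent chase and each $k\ge3$ (Theorem~\ref{thm:equiv}).
\item We show that the optimal bound $k$ cannot be approximated from above within $o(k^2)$, and in particular not within any constant factor (Theorem~\ref{thm:gap}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\para{Instances and cores}
An \emph{instance} is a finite set of atoms over constants and nulls, and a \emph{database} is an instance without nulls. A signature is \emph{binary} if all arities are at most $2$. \emph{Homomorphisms} preserve atoms and fix constants; we write $\cI\to\cJ$ if there is one from $\cI$ to $\cJ$. An instance is a \emph{core} if all its endomorphisms are automorphisms. Every instance $\cI$ contains a core $\cC$ that admits a \emph{retraction}, that is, a homomorphism from $\cI$ to $\cC$ that is the identity on $\cC$. We call $\cC$ a \emph{core of} $\cI$. Homomorphically equivalent instances have isomorphic cores.

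\para{Rules and triggers}
A \emph{rule} $\rho$ has the form $\phi(\vec x,\vec y)\to\exists\vec z\,\psi(\vec y,\vec z)$, where the \emph{body} $\phi$ and the \emph{head} $\psi$ are non-empty conjunctions of atoms. The shared variables $\vec y$ form its \emph{frontier}. A rule is \emph{frontier-guarded} if some body atom, its \emph{guard}, contains the frontier~\cite{BLMS11}. Rule sets are finite. A rule set is \emph{non-recursive} if the predicates can be ordered so that, in each rule, all body predicates strictly precede all head predicates.

A \emph{trigger} of $\cI$ is a pair $(\rho,h)$, where $h$ is a homomorphism from the body of $\rho$ to $\cI$. It is \emph{satisfied in} $\cJ$ if the restriction of $h$ to the frontier extends to a homomorphism from the head to $\cJ$. \emph{Applying} it adds the head, with $h(\vec y)$ in place of $\vec y$ and fresh nulls in place of $\vec z$. An instance is a \emph{model} of a rule set if all its triggers are satisfied in it.

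\para{Skolem chase and core chase}
Fix a rule set $\cR$. The \emph{Skolem chase}~\cite{Mar09} starts from $\Ch_0(\cI)=\cI$. Step $i+1$ obtains $\Ch_{i+1}(\cI)$ by applying all triggers of $\Ch_i(\cI)$, where the null introduced for $z$ is named by $z$, $\rho$, and $h(\vec y)$. Triggers of one rule that agree on the frontier therefore add the same atoms. For non-recursive $\cR$, the sequence becomes stationary after a number of steps independent of $\cI$, and $\Ch_\infty(\cI)$ denotes its limit.

The \emph{core chase}~\cite{DNR08} starts from a core $\cC_0$ of $\cI$. It obtains $\cC_{i+1}$ by applying all unsatisfied triggers of $\cC_i$ and taking a core of the result, and it stops once $\cC_i$ is a model.

\para{Boundedness}
We call $\cR$ \emph{$k$-bounded} if the core chase stops within $k$ steps on every instance. The least such $k$ is denoted by $\depth(\cR)$. The next two lemmas are standard (cf.~\cite{DNR08,DLMU21}); proofs are included in Appendix~\ref{app}.

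\begin{lemma}\label{lem:basic}
Let $\cI$ be an instance and $\cC$ a core of $\cI$.
\begin{enumerate}
\item[(1)] If $\cI$ maps to a model, then so does every instance obtained from $\cI$ by successively applying triggers, and to the same model.
\item[(2)] Suppose a trigger of $\cI$ maps its frontier to terms of $\cC$, and the result of applying it maps to $\cI$. Then the trigger is satisfied in $\cC$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:char}
For a database $\cD$, the following are equivalent:
\begin{enumerate}
\item[(a)] the cores of $\Ch_k(\cD)$ are models;
\item[(b)] $\Ch_{k+1}(\cD)\to\Ch_k(\cD)$;
\item[(c)] there is a model $\cJ$ with $\cD\subseteq\cJ\subseteq\Ch_k(\cD)$.
\end{enumerate}
The rule set is $k$-bounded iff these conditions hold for every database.
\end{lemma}

\section{A Small-Counterexample Argument}

We first identify a situation in which counterexamples can still be shrunk. The argument combines the ancestor bound of~\cite{DLMU18} with the block-wise treatment of homomorphisms used by Fagin, Kolaitis, and Popa~\cite{FKP05}.

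\begin{definition}
Consider the atoms of an instance that contain a null, and join two of them if they share a null. The connected components are the \emph{blocks} of the instance.
\end{definition}

\begin{lemma}\label{lem:blocks}
Suppose that rule bodies have at most $b$ atoms and that, for every database $\cD$, the blocks of $\Ch_k(\cD)$ have at most $B$ atoms, where $b,B\ge1$. Then $\cR$ is $k$-bounded iff condition~(b) holds for all databases with at most $Bb^{k+1}$ atoms.
\end{lemma}

\begin{proof}
Assume (b) for the small databases, and let $\cD$ be arbitrary. Let $r$ retract $\Ch_k(\cD)$ onto a core $\cC$, and let $(\rho,h)$ be a trigger of $\cC$. We show that it is satisfied in $\cC$.

Let $X$ consist of the image of the body and of all blocks of $\Ch_k(\cD)$ meeting that image, so $|X|\le bB$. By induction on $k$, every atom of $\Ch_k(\cD)$ is derived within $k$ steps from at most $b^k$ atoms of $\cD$. Hence $X\subseteq\Ch_k(\cD_0)$ for some $\cD_0\subseteq\cD$ with at most $Bb^{k+1}$ atoms. Take a homomorphism $e$ from $\Ch_{k+1}(\cD_0)$ to $\Ch_k(\cD_0)\subseteq\Ch_k(\cD)$.

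Let $e'$ agree with $e$ on the nulls of $X$ and be the identity elsewhere. Every atom of $\Ch_k(\cD)$ containing a null of $X$ belongs to $X$, so $e'$ is an endomorphism of $\Ch_k(\cD)$. Thus $r\circ e'$ restricts to an automorphism $\theta$ of $\cC$. The trigger is satisfied in $\Ch_{k+1}(\cD_0)$, say by $\bar h$. Then $\theta^{-1}\circ r\circ e\circ\bar h$ maps the head to $\cC$ and agrees with $h$ on the frontier.
\end{proof}

\begin{theorem}\label{thm:dec}
Given $\cR$ and $k$ such that $k\le1$ or $\cR$ is frontier-guarded, it is decidable whether $\cR$ is $k$-bounded.
\end{theorem}

\begin{proof}
Let $H$ be the total number of head atoms in $\cR$. We show that Lemma~\ref{lem:blocks} applies with $B=(H+1)^k$. Up to renaming the constants that do not occur in $\cR$, this leaves finitely many databases over the predicates of $\cR$ to be checked.

For $k\le1$, a block lies within the head added by one trigger. For frontier-guarded rules, we inductively assign an \emph{origin} to each null so that nulls in a common atom have the same origin. Consider a null created by $(\rho,h)$ with frontier $\vec y$. If $h(\vec y)$ consists of constants, its origin is $(\rho,h(\vec y))$. Otherwise, the nulls of $h(\vec y)$ occur together in the image of the guard, and the new null inherits their origin.

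Fix an origin, and let $n_j$ count the atoms of $\Ch_j(\cD)$ that contain a null of this origin. Each new such atom comes from the origin itself or from a trigger whose guard is mapped to one of these $n_j$ atoms. The rule and the image of its guard determine the atoms added. Hence $n_{j+1}\le n_j+H+Hn_j$, and $n_0=0$ gives $n_k<(H+1)^k$.
\end{proof}

\section{Graph Schemes and their Distances}\label{sec:schemes}

In this section, we set up the problem from which we will reduce. It concerns graphs that are defined from a database by conjunctive queries. Such definitions are a special case of plain second-order TGDs~\cite{APRR13}, and Feinerer et al.~\cite{FPSS15} proved related undecidability results for comparing second-order TGDs. As we have neither equalities nor constraints on the database at our disposal, we give a direct proof of the statement we need.

\subsection{Schemes, Contractions, and Substitution}

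Let $\sigma$ consist of unary predicates $\pr V,\pr S,\pr T$ and a binary predicate $\pr E$. A \emph{$\pr V$-constant} of $\cD$ is a constant $a$ with $\pr V(a)\in\cD$.

\begin{definition}
A \emph{scheme} $\Phi$ consists of finitely many \emph{symbols} with arities, including two distinct nullary symbols $\src$ and $\tgt$, and finitely many \emph{clauses}
\[
\phi:\ f(\vec x)\sim g(\vec y).
\]
Here $f,g$ are symbols, $\vec x,\vec y$ are tuples of not necessarily distinct variables, and $\phi$ is a possibly empty conjunction of constant-free $\sigma$-atoms.

For a database $\cD$, the undirected graph $\Phi(\cD)$ has a vertex $f(\vec a)$ for each symbol $f$ and each tuple $\vec a$ of $\pr V$-constants of matching length. Every assignment of $\pr V$-constants to the variables of a clause that makes $\phi$ true in $\cD$ turns the two sides of the clause into an ordered pair of vertices, called an \emph{arc}. The edges are the arcs with their direction ignored. We write $d_\Phi(\cD)\in\mathbb N\cup\{\infty\}$ for the distance from $\src$ to $\tgt$.
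\end{definition}

Two vertices are \emph{near} if they are equal or adjacent. A \emph{contraction} from $\Phi(\cD)$ to $\Psi(\cD)$ is a map on vertices that preserves $\src$, $\tgt$, and nearness.

\begin{lemma}\label{lem:contraction}
A contraction from $\Phi(\cD)$ to $\Psi(\cD)$ exists iff $d_\Psi(\cD)\le d_\Phi(\cD)$.
\end{lemma}

\begin{proof}
Contractions do not increase distances. Conversely, if $d_\Phi(\cD)=\infty$, send the component of $\src$ to $\src$ and everything else to $\tgt$. Otherwise, take a shortest path $\src=v_0,\dots,v_n=\tgt$ in $\Psi(\cD)$, and send each vertex at distance $j\le\infty$ from $\src$ to $v_{\min(j,n)}$.
\end{proof}

Let $\ell(\cD)$ be the distance defined by the scheme with the clauses
\[
\pr S(x):\src\sim p(x),\qquad \pr E(x,y):p(x)\sim p(y),\qquad \pr T(x):p(x)\sim\tgt.
\]

\begin{lemma}\label{lem:padding}
Given $c,r\ge1$, one can compute a scheme $\Phi$ with $d_\Phi(\cD)=c\cdot\ell(\cD)^r$ for all $\cD$.
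\end{lemma}

\begin{proof}
A path of nullary symbols gives the constant distance $c$, so it suffices to multiply the distances of two schemes $\Phi$ and $\Theta$. Let $\kappa=(\phi:\alpha\sim\alpha')$ be a clause of $\Phi$ with variables $\vec w$. Replace it by a copy of all clauses of $\Theta$, with their variables renamed apart from $\vec w$. In this copy, add $\phi$ to every condition, and replace $\src$ by $\alpha$, $\tgt$ by $\alpha'$, and every other $f(\vec x)$ by $f_\kappa(\vec w,\vec x)$ for a new symbol $f_\kappa$.

Doing so for every $\kappa$ replaces each edge of $\Phi(\cD)$ by one or more copies of $\Theta(\cD)$, attached only at their vertices $\src$ and $\tgt$. All other new vertices are isolated. The resulting distance is $d_\Phi(\cD)\cdot d_\Theta(\cD)$.
\end{proof}

\subsection{Distances and Counter Machines}

A \emph{counter machine} has a start state $q_0$, and each non-halting state carries one instruction. This is either ``increment counter $i$ and go to $q'$'' or ``if counter $i$ is zero go to $q'$, otherwise decrement it and go to $q''$.'' It is $\Sigma^0_1$-complete to decide whether a two-counter machine halts when started with zero counters~\cite{Min67}. The rest of this section proves the following lemma.

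\begin{lemma}\label{lem:source}
From a two-counter machine $\cM$, one can compute schemes $\Phi,\Psi$ such that $\cM$ does not halt iff for every database $\cD$ there is a contraction from $\Phi(\cD)$ to $\Psi(\cD)$.
\end{lemma}

We first give $\cM$ a third counter, which is incremented before each original instruction and is never decremented. During the run from zero counters, it is always at least as large as the other two. If $\cM$ does not halt, it takes every value in $\mathbb N$.

\para{Defining the schemes}
We represent counter values by positions on a path from $\pr S$ to $\pr T$. This path may traverse $\pr E$-atoms in either direction, so several positions may represent one value. We include clauses for moving between such positions.

Besides $\src$ and $\tgt$, the scheme $\Psi$ has a ternary symbol for each state of $\cM$ and one further ternary symbol $q_-$. For every ternary symbol $q$ and $i\in\{1,2,3\}$, it also has a symbol $q^i$ of arity~$5$. Write $\vec x=(x_1,x_2,x_3)$, and let $\vec x[i/y]$ be the result of replacing $x_i$ by $y$. The clauses are
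\[
\begin{array}{lr@{\ :\ \ }ll}
\text{(start)} & \pr S(x) & \src\sim q(x,x,x) & q\in\{q_0,q_-\},\\
\text{(inc)} & \pr E(x_i,y) & q(\vec x)\sim q'(\vec x[i/y]) & q\text{ increments counter }i,\\
\text{(zero)} & \pr S(x_i) & q(\vec x)\sim q'(\vec x) & q\text{ tests counter }i,\\
\text{(dec)} & \pr E(y,x_i) & q(\vec x)\sim q''(\vec x[i/y]) & q\text{ tests counter }i,\\
\text{(end)} & \pr T(x_3) & q(\vec x)\sim\tgt & q\text{ a state of }\cM,\\
\text{(below)} & \pr E(y,x_1) & q_-(\vec x)\sim\tgt, & \\
\text{(switch)} & \text{true} & q(\vec x[i/z])\sim q^i(\vec x,x_i,z) & \text{all }q,i,\\
\text{(climb)} & \pr E(y,y')\wedge\pr E(z,z') & q^i(\vec x,y,z)\sim q^i(\vec x,y',z') & \text{all }q,i,
\end{array}
\]
where $q'$ and $q''$ are the states named in the instruction of $q$. Let $c$ be the number of symbols of $\Psi$. By Lemma~\ref{lem:padding}, we obtain $\Phi$ with $d_\Phi(\cD)=c\cdot\ell(\cD)^5$.

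\begin{lemma}\label{lem:halts}
If $\cM$ halts, then $d_\Phi(\cD)<d_\Psi(\cD)$ for some database $\cD$ over $\sigma$.
\end{lemma}

\begin{proof}
Let $n$ exceed the final value of the third counter. Let $\cD$ have the $\pr V$-constants $0,\dots,n$ and the further atoms $\pr S(0)$, $\pr T(n)$, and $\pr E(j,j+1)$ for $j<n$. Then $d_\Phi(\cD)$ is finite.

Label a vertex $q(\vec a)$ of $\Psi(\cD)$ with $(q,\vec a)$, and a vertex $q^i(\vec a,b,b')$ with $(q,\vec a[i/(a_i-b+b')])$. Call a label \emph{good} if it is $(q_-,0,0,0)$ or a configuration from which $\cM$ halts with its third counter below $n$. Both neighbors of $\src$ have good labels. The edges given by (switch) and (climb) preserve labels. Those given by (inc), (zero), and (dec) join a configuration to its unique successor, so one end is good iff the other is.

No vertex with a good label is adjacent to $\tgt$. For (end), this holds because the third counter never decreases. For (below), it holds because there is no atom $\pr E(b,0)$. Thus $d_\Psi(\cD)=\infty$.
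\end{proof}

\para{Handling paths that change direction}
Now let $\cD$ be any database with $\ell(\cD)=n+2<\infty$. There are distinct $\pr V$-constants $a_0,\dots,a_n$ with $\pr S(a_0),\pr T(a_n)\in\cD$ such that, for each $j<n$, the database contains $\pr E(a_j,a_{j+1})$ or $\pr E(a_{j+1},a_j)$. Choose one such \emph{path atom} for each $j$. Assign integer \emph{heights} so that $a_0$ has height $0$ and every path atom leads to a constant that is one unit higher. The next proof is the classical parity argument for the mountain climbing problem (see~\cite{GPY89}).

\begin{lemma}\label{lem:climb}
Let $q$ be a ternary symbol, $i\in\{1,2,3\}$, and $\vec b$ a triple over $a_0,\dots,a_n$. If $a_j$ and $a_l$ have the same height, then $q(\vec b[i/a_j])$ and $q(\vec b[i/a_l])$ are joined by a walk in $\Psi(\cD)$ whose vertices have all their arguments among $a_0,\dots,a_n$.
\end{lemma}

\begin{proof}
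By transitivity, we may assume that $j<l$ and that no constant between $a_j$ and $a_l$ has their height. The constants in between are then all higher or all lower, and $l-j$ is even.

Form a graph on the pairs $(a_p,a_{p'})$ of equal height with $j\le p,p'\le l$. Join $(b,b')$ to $(e,e')$ if $\pr E(b,e)$ and $\pr E(b',e')$ are path atoms of this segment. Counting path atoms within the segment, the degree of $(b,b')$ is
\[
\mathrm{out}(b)\,\mathrm{out}(b')+\mathrm{in}(b)\,\mathrm{in}(b').
\]
Inner constants satisfy $\mathrm{in}+\mathrm{out}=2$, so pairs of inner constants have even degree. The only other pairs are the four pairs over $\{a_j,a_l\}$, and each has degree $1$. Hence the component of $(a_j,a_l)$ contains another of these four pairs.

Along a walk to that pair, $p'-p$ starts at the positive even number $l-j$, changes by $0$ or $\pm2$ in each step, and ends at a value $\le0$. So the walk meets the diagonal, which is connected. Thus $(a_j,a_j)$ is connected to $(a_j,a_l)$.

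Put $\vec e=\vec b[i/a_j]$. By (climb), $q^i(\vec e,a_j,a_j)$ is connected to $q^i(\vec e,a_j,a_l)$. By (switch), these two vertices are adjacent to $q(\vec b[i/a_j])$ and $q(\vec b[i/a_l])$, respectively.
\end{proof}

\begin{lemma}\label{lem:runs}
If $\cM$ does not halt, then $d_\Psi(\cD)\le d_\Phi(\cD)$ for every database $\cD$.
\end{lemma}

\begin{proof}
We may assume that $\ell(\cD)$ is finite and use the path chosen above. At most $c\cdot\ell(\cD)^5=d_\Phi(\cD)$ vertices of $\Psi(\cD)$ have all their arguments on this path. It therefore suffices to connect $\src$ to $\tgt$ through such vertices. Let $h$ be the height of $a_n$.

If $h<0$, some path atom leads to a constant $b$ of height $0$. We go from $\src$ to $q_-(a_0,a_0,a_0)$, then to $q_-(b,a_0,a_0)$ by Lemma~\ref{lem:climb}, and to $\tgt$ by (below).

If $h\ge0$, we go from $\src$ to $q_0(a_0,a_0,a_0)$ and follow the run of $\cM$ until the third counter first equals $h$, representing each counter by a constant of the corresponding height. All values up to that point lie in $\{0,\dots,h\}$. For each $0\le v<h$, some path atom leads from height $v$ to height $v+1$. To increment or decrement, we move the relevant argument to the appropriate end of such an atom by Lemma~\ref{lem:climb} and use (inc) or (dec). For a successful zero test, we move it to $a_0$ and use (zero). Finally, we move the third argument to $a_n$ and use (end).
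\end{proof}

Lemma~\ref{lem:source} follows from Lemmas~\ref{lem:contraction}, \ref{lem:halts}, and~\ref{lem:runs}.

\section{From Distances to Depth}

We now make the depth of the chase depend on the existence of a contraction. This yields the following three results, proved in Sections~\ref{sec:core}, \ref{sec:equiv}, and~\ref{sec:gap}, respectively. All rule sets constructed for them are constant-free.

\begin{theorem}\label{thm:core}
For each $k\ge2$, $k$-boundedness for the core chase is $\Pi^0_1$-complete. This holds even for non-recursive rule sets over binary signatures that satisfy $\Ch_{k+1}(\cD)=\Ch_\infty(\cD)$ for all $\cD$.
\end{theorem}

\begin{theorem}\label{thm:equiv}
For each $k\ge3$, $k$-boundedness for the breadth-first equivalent chase is $\Pi^0_1$-complete, even for non-recursive rule sets over binary signatures.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $F:\mathbb N\to\mathbb N$ satisfy $F(k)=o(k^2)$. No algorithm returns, for every non-recursive rule set $\cR$ over a binary signature, a number $K$ with $\depth(\cR)\le K\le F(\depth(\cR))$.
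\end{theorem}

\para{Encoding vertices}
Fix a machine $\cM$ and the schemes $\Phi,\Psi$ of Lemma~\ref{lem:source}. Add to $\Psi$ the reversal of each clause and, for each symbol $g$, the clause $\text{true}:g(\vec z)\sim g(\vec z)$. Distances are unchanged, and the arcs of $\Psi(\cD)$ are now exactly the pairs of near vertices.

Using new unary and binary predicates, we abbreviate, for symbols $f$ of $\Phi$ and $g$ of $\Psi$,
\[
\pr A[y,f(\vec x)]=\pr A_f(y)\wedge\bigwedge_j\pr A_j(y,x_j),\qquad
\pr B[y,g(\vec z)]=\pr B_g(y)\wedge\bigwedge_j\pr B_j(y,z_j).
\]
A term $y$ is \emph{marked} in an instance if that instance contains one of the unary atoms $\pr A_f(y)$. A pair $(f,g)$ of symbols is \emph{admissible} if $f\in\{\src,\tgt\}$ implies $g=f$. A pair of vertices is admissible if its symbols are.

For a clause $\phi:\alpha\sim\alpha'$ of $\Phi$ and a clause $\psi:\beta\sim\beta'$ of $\Psi$, with their variables renamed apart from each other and from $y,y',w,r,r'$, we put
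\[
\mathit{Arc}(y,y')=\phi\wedge\pr A[y,\alpha]\wedge\pr A[y',\alpha'],\qquad
\mathit{Near}(y,y')=\psi\wedge\pr B[y,\beta]\wedge\pr B[y',\beta'].
\]
A displayed rule stands for one rule per choice of the clauses and symbols it mentions. The tuples $\vec x,\vec z$ displayed in rules consist of distinct variables. For each of these variables and each variable of a chosen clause, the body tacitly contains the corresponding $\pr V$-atom.

\subsection{The Case of the Core Chase}\label{sec:core}

For $k\ge2$, let $\cR_k$ be the following rule set:
\[
\begin{array}{lr@{\ \to\ }ll}
\text{(tick)} & \pr G_i(w) & \pr G_{i+1}(w) & 2\le i<k,\\
\text{(guess)} & \pr G_k(w) & \exists y\,\big(\pr A[y,f(\vec x)]\wedge\pr B[y,g(\vec z)]\big) & (f,g)\text{ admissible},\\
\text{(forget)} & \pr A_f(y) & \pr B[y,g(\vec z)] & \text{all }f,g,\\
\text{(fast)} & \mathit{Arc}(y,y')\wedge\mathit{Near}(y,y') & \pr L(y,y'), &\\
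\text{(alarm)} & \pr A_f(y) & \pr N(y), &\\
\text{(slow)} & \pr N(w)\wedge\mathit{Arc}(y,y') & \pr L(y,y'). &
\end{array}
\]
The rules (guess), (forget), and (fast) follow the example from the introduction. The last two rules deal with databases that already contain marked terms. Such a database raises the alarm early enough for (slow) to supply all $\pr L$-atoms by step $k$.

The set $\cR_k$ is non-recursive and derives no $\sigma$-atoms. On every database, all $\pr G$-atoms are present after step $k-2$, and all nulls and $\pr A$-atoms after step $k-1$. All $\pr B$- and $\pr N$-atoms are present after step $k$, and all $\pr L$-atoms after step $k+1$. In particular, $\Ch_{k+1}(\cD)=\Ch_\infty(\cD)$.

Call $\cD$ \emph{critical} if $\Ch_{k-1}(\cD)$ contains a marked term but no $\pr N$-atom.

\begin{lemma}\label{lem:noncritical}
If $\cD$ is not critical, then $\Ch_{k+1}(\cD)=\Ch_k(\cD)$.
\end{lemma}

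\begin{proof}
Step $k+1$ can only add atoms $\pr L(y,y')$, and each requires a match of $\mathit{Arc}(y,y')$. This match already lies in $\Ch_{k-1}(\cD)$, which thus contains a marked term and therefore also an $\pr N$-atom. So (slow) has added $\pr L(y,y')$ by step $k$.
\end{proof}

\begin{lemma}\label{lem:critical}
A critical database $\cD$ satisfies the conditions of Lemma~\ref{lem:char} iff there is a contraction from $\Phi(\cD)$ to $\Psi(\cD)$.
\end{lemma}

\begin{proof}
Because of (alarm), $\Ch_{k-2}(\cD)$ has no marked term. Hence the marked terms are exactly the nulls created in step $k-1$. There is one such null $y_{u,v}$ for each admissible pair of vertices $u$ of $\Phi(\cD)$ and $v$ of $\Psi(\cD)$. It is created with the atoms $\pr A[y_{u,v},u]$ and $\pr B[y_{u,v},v]$.

In step $k$, every null $y$ receives $\pr N(y)$ and $\pr B[y,v]$ for all vertices $v$ of $\Psi(\cD)$. The rule (slow) has no trigger yet, so
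\begin{equation}\label{eq:links}
\pr L(y_{u,v},y_{u',v'})\text{ is present}\quad\text{iff}\quad (u,u')\text{ is an arc and }v,v'\text{ are near}.
\end{equation}
Step $k+1$ adds the remaining atoms $\pr L(y_{u,v},y_{u',v'})$ for arcs $(u,u')$, and nothing else.

If $\gamma$ is a contraction, then $y_{u,v}\mapsto y_{u,\gamma(u)}$ is therefore a homomorphism from $\Ch_{k+1}(\cD)$ to $\Ch_k(\cD)$.

Conversely, let $\cJ$ be a model with $\cD\subseteq\cJ\subseteq\Ch_k(\cD)$. By (tick) and (guess), it contains a null $y_{u,\gamma(u)}$ for each vertex $u$ of $\Phi(\cD)$. By (alarm) and (slow), it contains $\pr L(y_{u,\gamma(u)},y_{u',\gamma(u')})$ for each arc $(u,u')$. Admissibility and~\eqref{eq:links} show that $\gamma$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Condition~(b) is decidable for each database, which gives membership in $\Pi^0_1$. If $\cM$ does not halt, then $\cR_k$ is $k$-bounded by Lemmas~\ref{lem:source}, \ref{lem:noncritical}, and~\ref{lem:critical}. If $\cM$ halts, take a database over $\sigma$ without a contraction and add one atom $\pr G_2(a)$. The result is critical, so $\cR_k$ is not $k$-bounded.
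\end{proof}

\subsection{The Case of the Equivalent Chase}\label{sec:equiv}

The equivalent chase~\cite{Roc16} applies one trigger at a time and never removes atoms. We use the definitions of~\cite{DLMU21}. A trigger is \emph{applicable} to $\cI$ if the result of applying it does not map to $\cI$. Input atoms have \emph{rank} $0$. The rank of a trigger is one more than the largest rank in the image of its body, and the atoms it newly adds receive that rank. A \emph{breadth-first derivation} applies applicable triggers in non-decreasing order of rank, and moves beyond rank $j$ only when no trigger of rank ${\le}j$ is applicable. A rule set is $k$-bounded for this variant if no breadth-first derivation, from any instance, produces an atom of rank above $k$.

Here, a trigger of (forget) could make triggers of (fast) redundant before they are applied. We therefore place the two rules in different ranks. For $k\ge3$, obtain $\cR'_k$ from $\cR_k$ by dropping $\pr G_2$ and its rule, and by replacing (forget) and (slow) with
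\[
\begin{array}{lr@{\ \to\ }l}
\text{(forget)} & \pr N(y) & \pr B[y,g(\vec z)],\\
\text{(echo)} & \pr N(y) & \pr N'(y),\\
\text{(slow)} & \pr N'(w)\wedge\mathit{Arc}(y,y') & \pr L(y,y').
\end{array}
\]
This set is again non-recursive. In every derivation, $\pr G$-atoms have rank ${\le}k-3$, $\pr A$-atoms have rank ${\le}k-2$, and $\pr N$-atoms have rank ${\le}k-1$. Thus only triggers of (fast) and (slow) can have rank above $k$.

\begin{lemma}\label{lem:equivyes}
If $\cM$ does not halt, no breadth-first derivation for $\cR'_k$ reaches rank $k+1$.
\end{lemma}

\begin{proof}
Suppose one does, and let $\cI_j$ be the set of its atoms of rank ${\le}j$. For $1\le j\le k$, no trigger of rank ${\le}j$ is applicable to $\cI_j$. Let $\cC$ be a core of $\cI_k$. By Lemma~\ref{lem:basic}(2), $\cC$ satisfies all rules except possibly (fast) and (slow). We will find a model $\cJ$ with $\cI_0\to\cJ\to\cC$. By Lemma~\ref{lem:basic}(1), no trigger at all is then applicable to $\cI_k$, a contradiction.

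\emph{Case 1: $\cI_{k-2}$ contains an $\pr N$-atom.} The corresponding trigger of (echo) is not applicable to $\cI_{k-1}$, so $\cI_{k-1}$ contains an $\pr N'$-atom. Hence each trigger of (fast) or (slow) in $\cC$ has the same conclusion as a trigger of (slow) in $\cI_k$ of rank ${\le}k$. By Lemma~\ref{lem:basic}(2), this conclusion lies in $\cC$. We can take $\cJ=\cC$.

\emph{Case 2: $\cI_{k-2}$ contains no $\pr N$-atom.} Then $\cI_0$ has no marked term, since otherwise a trigger of (alarm) of rank $1$ would be applicable to $\cI_{k-2}$. The derivation thus begins with (tick) or (guess), so $\cI_0$ contains an atom over one of $\pr G_3,\dots,\pr G_k$. Regard the nulls of $\cI_0$ as constants, and take a contraction $\gamma$ from $\Phi(\cI_0)$ to $\Psi(\cI_0)$.

To build $\cJ$, close $\cI_0$ under (tick). For each vertex $u$ of $\Phi(\cI_0)$, add a null $y_u$ with $\pr A[y_u,u]$, $\pr N(y_u)$, $\pr N'(y_u)$, and $\pr B[y_u,v]$ for all vertices $v$ of $\Psi(\cI_0)$. Add $\pr L(y_u,y_{u'})$ for each arc $(u,u')$. The result is a model containing $\cI_0$.

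Let $e$ retract $\cI_{k-1}$ onto a core $\cC'$. In the present case, triggers of (forget) have rank at least $k$, so all $\pr B$-atoms of $\cI_{k-1}$ have rank ${\le}k-2$. By Lemma~\ref{lem:basic}(2), $\cC'$ satisfies (tick), (guess), and (fast). Map the terms of $\cI_0$ by $e$. Map each $y_u$ to a witness in $\cC'$ of (guess) for the pair $(u,\gamma(u))$, with $e$ applied to its arguments. This preserves the closure of $\cI_0$ and the new $\pr A$-atoms. It also preserves the new $\pr L$-atoms, because $\gamma$ is a contraction and $\cC'$ satisfies (fast).

Finally, compose this map with a retraction of $\cI_k$ onto $\cC$. As $\cC$ satisfies (alarm), (echo), and (forget), the composition preserves the remaining atoms of $\cJ$ as well.
\end{proof}

\begin{lemma}\label{lem:equivno}
If $\cM$ halts, some breadth-first derivation for $\cR'_k$ reaches rank $k+1$.
\end{lemma}

\begin{proof}
Start from a database over $\sigma$ without a contraction, extended by $\pr G_3(a)$. After the triggers of (tick), apply those of (guess), which have rank $k-2$ and create the nulls $y_{u,v}$. Each is applicable, since no other term carries both $\pr A[\cdot,u]$ and $\pr B[\cdot,v]$. For the same reason, homomorphisms fix all nulls throughout rank $k-1$. We can therefore add all conclusions of (fast) and (alarm) at that rank. From then on, all triggers of rank ${\le}k-1$ are satisfied.

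Now apply triggers of rank $k$ while any is applicable, and call the result $\cI$. These triggers belong to (echo) and (forget), so the $\pr L$-atoms of $\cI$ are described by~\eqref{eq:links}.

If no trigger were applicable to $\cI$, a core of $\cI$ would be a model by Lemma~\ref{lem:basic}(2). It would contain a null $y_{u,\gamma(u)}$ for each $u$. By (alarm), (echo), and (slow), these nulls would be linked by $\pr L$ along every arc, making $\gamma$ a contraction. So some trigger is applicable, and its rank is $k+1$.
\end{proof}

A failure of $k$-boundedness is witnessed by a finite derivation, which can be checked effectively. Together with Lemmas~\ref{lem:equivyes} and~\ref{lem:equivno}, this proves Theorem~\ref{thm:equiv}.

\subsection{Approximating the Depth}\label{sec:gap}

For $\cR_k$, the absence of a contraction costs a single step. We amplify this in two ways. Forgetting is delayed by $m$ steps, and every link starts a new copy of the whole construction, up to $m$ layers deep.

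For $m\ge1$, let $\cR^{(m)}$ contain the following rules for each \emph{layer} $i=1,\dots,m$. Apart from $\sigma$ and $\pr Q_1,\dots,\pr Q_{m+1}$, every layer uses its own copies of all predicates, and we omit their layer index.
\[
\begin{array}{ll}
\text{(guess)} & \pr Q_i(r)\to\exists y\,\big(\pr{In}(r,y)\wedge\pr N_0(y)\wedge\pr A[y,f(\vec x)]\wedge\pr B[y,g(\vec z)]\big)\quad\text{for admissible }(f,g),\\[0.4ex]
\text{(age)} & \pr N_j(y)\to\pr N_{j+1}(y)\quad\text{for }0\le j<m,\\[0.4ex]
\text{(forget)} & \pr N_m(y)\to\pr B[y,g(\vec z)],\\[0.4ex]
\text{(link)} & \pr{In}(r,y)\wedge\pr{In}(r,y')\wedge\pr N_0(y)\wedge\pr N_0(y')\wedge\mathit{Arc}(y,y')\wedge\mathit{Near}(y,y')\\
& \qquad\to\exists r'\,\big(\pr Q_{i+1}(r')\wedge\pr P(r',y)\wedge\pr P'(r',y')\big).
\end{array}
\]
This rule set is non-recursive, and its signature is binary.

\begin{lemma}\label{lem:gapyes}
If $\cM$ does not halt, then $\depth(\cR^{(m)})\le4m$.
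\end{lemma}

\begin{proof}
Let $\cD$ be any database and $\gamma$ a contraction from $\Phi(\cD)$ to $\Psi(\cD)$. We select a set $W$ of terms of $\Ch_\infty(\cD)$. Start with all constants, and for the layers $i=1,\dots,m$ in turn, add
\begin{enumerate}
\item[(i)] the null created by (guess) for $r$ and $(u,\gamma(u))$, for each $r\in W$ with $\pr Q_i(r)$ and each vertex $u$ of $\Phi(\cD)$;
\item[(ii)] the null created by each trigger of (link) that maps $y,y'$ into $W$ and instantiates its two clauses to arcs of the form $(u,u')$ and $(\gamma(u),\gamma(u'))$.
\end{enumerate}
Let $\cJ$ consist of the atoms of $\Ch_\infty(\cD)$ over $W$.

We claim that $\cJ$ is a model. It satisfies (age) and (forget), as these have no existential variables. So every $y\in W$ with $\pr N_0(y)$ has $\pr B[y,v]$ for all $v$. Consequently, the null selected in (i) for $r$ and $u$ satisfies (guess) for every admissible $(u,v)$. Likewise, for each trigger of (link) in $\cJ$, there is one as in (ii) with the same values of $y,y'$, and its null satisfies both.

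It remains to show $\cJ\subseteq\Ch_{4m}(\cD)$. Only (age) and (forget) derive atoms without nulls, and all such atoms are present after step $m+1$. We show by induction that every atom $\pr Q_i(r)$ with $r\in W$ is present after step $m+2i-2$. If $r$ is a constant, as is always the case for $i=1$, the atom belongs to $\cD$. Given the claim for $i$, the nulls in (i) are created by step $m+2i-1$. Each body atom of a trigger in (ii) either contains no null or was created together with one of those nulls. Thus the nulls in (ii) are created by step $m+2i$, which gives the claim for $i+1$.

All nulls of type (ii) therefore exist after step $3m$, and all nulls of type (i) after step $3m-1$. The latter receive their atoms from (age) and (forget) within $m+1$ further steps. Hence $\cJ$ witnesses condition~(c) for $k=4m$.
\end{proof}

\begin{lemma}\label{lem:gapno}
If $\cM$ halts, then $\depth(\cR^{(m)})\ge m(m+3)$.
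\end{lemma}

\begin{proof}
Let $\cD$ be a database over $\sigma$ without a contraction, extended by $\pr Q_1(a)$. Let $\cJ$ be a model with $\cD\subseteq\cJ\subseteq\Ch_k(\cD)$. Suppose that $\pr Q_i(r)\in\cJ$, with $i\le m$, first appears in step $\tau$ of the Skolem chase. We find an atom $\pr Q_{i+1}(r')\in\cJ$ that does not appear before step $\tau+m+3$. Starting from $\pr Q_1(a)$, this yields $k\ge m(m+3)$.

By (guess), for each vertex $u$ of $\Phi(\cD)$, the model $\cJ$ contains a term $y_u$ with $\pr{In}(r,y_u)$, $\pr N_0(y_u)$, and $\pr A[y_u,u]$. This is a null created in step $\tau+1$ for some admissible pair $(u,\gamma(u))$. As $\gamma$ is not a contraction, there is an arc $(u,u')$ such that $\gamma(u)$ and $\gamma(u')$ are not near.

By (age) and (forget), $\cJ$ contains $\pr B[y_u,\src]$ and $\pr B[y_{u'},\src]$. By (link), it thus contains $\pr Q_{i+1}(r')$, $\pr P(r',y_u)$, and $\pr P'(r',y_{u'})$ for some $r'$. This null was created by a trigger of (link) on $y_u$ and $y_{u'}$. Their original $\pr B$-atoms admit no match of $\mathit{Near}$, and (forget) first adds atoms for them in step $\tau+m+2$. So $r'$ is created no earlier than step $\tau+m+3$.
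\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $F(k)=o(k^2)$, we can fix $m$ such that $F(k)<m^2$ for all $k\le4m$. By Lemmas~\ref{lem:gapyes} and~\ref{lem:gapno}, an algorithm as in the theorem would return a number below $m^2$ on $\cR^{(m)}$ iff $\cM$ does not halt. This would decide the halting problem.
\end{proof}

\section{Conclusions and Future Work}

We have determined for which $k$ one can decide whether the core chase always stops within $k$ steps: this is possible exactly for $k\le1$. The undecidability does not come from recursion or from non-termination. It arises because taking a core selects nulls globally, and the selection can encode a homomorphism between two graphs defined from the data. Several questions remain open:

\begin{itemize}
\item Is the quadratic gap in Theorem~\ref{thm:gap} tight? We do not know whether a valid bound of size $O(\depth(\cR)^2)$ can be computed for non-recursive rule sets.
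\item Whenever $k$-boundedness is decidable uniformly in $k$, boundedness is recursively enumerable. For the core chase, Lemma~\ref{lem:char} only places boundedness in $\Sigma^0_2$. Is it recursively enumerable nevertheless?
\item Which other classes, such as sticky or weakly guarded rules, admit a counterpart of Theorem~\ref{thm:dec}?
\item Our treatment of the equivalent chase uses three ranks. Is $2$-boundedness decidable for that variant?
\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app}

Both proofs use the following observation. Suppose that $g$ is a homomorphism from $\cI$ to $\cI'$ and that all triggers of $\cI'$ are satisfied in some $\cJ'\supseteq\cI'$. If $\cJ$ results from applying any set of triggers of $\cI$, then $g$ extends to a homomorphism from $\cJ$ to $\cJ'$. Indeed, the fresh nulls of a trigger $(\rho,h)$ can be sent to the witnesses of $(\rho,g\circ h)$.

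\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Item (1) follows by iterating the observation with $\cI'=\cJ'$ being the model.

For (2), let $\cJ$ be the result of the application. Composing a homomorphism from $\cJ$ to $\cI$ with a retraction gives a homomorphism $e$ from $\cJ$ to $\cC$. Its restriction $\theta$ to $\cC$ is an automorphism. Thus $\theta^{-1}\circ e$ fixes the image of the frontier and maps the added head into $\cC$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
Conditions (a) and (b) are equivalent for arbitrary instances $\cI$. Indeed, (a) implies (b) by Lemma~\ref{lem:basic}(1). Conversely, the result of applying one trigger to $\Ch_k(\cI)$ maps to $\Ch_{k+1}(\cI)$, so (b) implies (a) by Lemma~\ref{lem:basic}(2). For a database $\cD$, every core of $\Ch_k(\cD)$ contains $\cD$, so (a) implies (c). Finally, (c) implies (b) by Lemma~\ref{lem:basic}(1).

Continue the core chase of $\cI$ as a constant sequence once it has stopped. By the observation and induction on $i$, the instances $\cC_i$ and $\Ch_i(\cI)$ are homomorphically equivalent. Hence $\cC_k$ is isomorphic to the cores of $\Ch_k(\cI)$, and $k$-boundedness means that (b) holds for all instances. Databases suffice, since (b) for the database obtained by replacing the nulls of $\cI$ with fresh constants implies (b) for $\cI$.
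\end{proof}

\end{document}
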